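\documentclass[12pt, a4paper, reqno]{amsart}

\usepackage{enumerate}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Saddle connection curves in planar systems]
{Exponential asymptotics and differential transcendence of saddle
connection curves in planar systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $b=b^*(n)$ be the homoclinic bifurcation curve of the
Bogdanov-Takens system $\dot x=y,$ $\dot y=-n+by+x^2+xy.$ We prove
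that, for every $n>0$,
\[
b^*(n)=\sqrt n-1+\frac{4}{e^2\sqrt\pi}\,(\sqrt n+\vartheta)^{3/2}
(2/e)^{2\sqrt n}\quad\mbox{with}\quad -4<\vartheta<8 .
\]
We also prove that $b^*$ satisfies no algebraic differential equation,
and so has no closed form in the classical sense. The reason is that
its expansion at the origin, which has rational coefficients, has zero
$23$-adic radius of convergence. For the heteroclinic curve of a second
quadratic family we give a bound valid for all parameters and the exact
exponentially small asymptotics.
\end{abstract}

\maketitle

\section{Introduction}

Once the phase portraits of a family of planar vector fields have been
classified, one still has to say where each of them occurs in the
parameter space. For local bifurcations this is an algebraic
computation. For connections of separatrices it is not. Coppel \cite{C}
hoped to describe the phase portraits of quadratic systems by algebraic
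inequalities, but Dumortier and Fiddelaers \cite{DF} showed that the
bifurcation sets can even fail to be analytic.

Gasull, Giacomini and Torregrosa \cite{GGT} used curves without contact
to enclose such sets between algebraic curves. They treated the family
\begin{equation}\label{sis1}
\dot x=y,\qquad \dot y=-x+by+xy-ny^2,
\end{equation}
considered earlier by Rozet \cite{Ro}, and the Bogdanov-Takens system
\begin{equation}\label{sisbt}
\dot x=y,\qquad \dot y=-n+by+x^2+xy .
\end{equation}
In both cases, for each $n>0$, the limit cycle disappears at a value
$b=b^*(n)$. It does so in a heteroclinic connection between two points
at infinity for \eqref{sis1}, and in a saddle loop for \eqref{sisbt}.

For \eqref{sis1}, \cite[Thm.~1.1]{GGT} gives three estimates for large
$n$, the first being $|1/(4n)-b^*(n)|<1/(8n^3)$ for $n>14$. For
\eqref{sisbt} write $m=\sqrt n$. It follows from the work of Perko
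\cite{Per} that $b^*$ is an analytic function of $m\ge0$ and that
\begin{equation}\label{perko}
\max(-m,m-1)<b^*<m .
\end{equation}
The first four terms of its Taylor series
\begin{equation}\label{serie}
b^*=\sum_{k\ge1}a_km^k=\frac57m+\frac{72}{2401}m^2
-\frac{30024}{45294865}m^3-\cdots
\end{equation}
are given in \cite[Thm.~1.2]{GGT}, together with an explicit error
bound for $n\le1/40$. Algaba, Chung, Qin and Rodr\'{\i}guez-Luis
\cite{ACQR} later gave a method that computes all the coefficients.
The best global results that we know are those of Gasull, Giacomini,
P\'erez-Gonz\'alez and Torregrosa \cite{GGPT}. They settled two
conjectures of Perko by proving that $b^*=m-1+o(1/m)$ as $m\to\infty$
and that
\begin{equation}\label{ggpt}
\max\Big(\frac{5m}7,m-1\Big)<b^*<
\min\Big(\frac{(60+37m)m}{84+37m},\,m-1+\frac{25}{7m}\Big).
\end{equation}

These results leave two questions. The first is the true size of
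$b^*-m+1$. The second, raised in \cite[Sec.~3.4]{GGT} because of a
pattern in the denominators of the $a_k$, is whether $b^*$ has a closed
form. We answer both in Theorem~\ref{mainbt}, which is our main result.
The method used for the first question also applies to \eqref{sis1},
and we state that case first.

\begin{theorem}\label{main1}
Let $b=b^*(n)$ be the heteroclinic bifurcation curve of
system~\eqref{sis1}. Then:
\begin{enumerate}[(i)]
\item For every $n>0$,
\[
0<\frac1{4n}-b^*(n)<\frac1{16n^3}.
\]
\item As $n\to0^+$, with $\gamma$ denoting Euler's constant,
\[
b^*(n)=n-\frac{e^{-\gamma}}{\sqrt{2\pi}}\,\frac{e^{-1/(2n^2)}}{n^2}
\big(1+O(n^2|\log n|)\big).
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{mainbt}
Let $b=b^*(n)$ be the homoclinic bifurcation curve of the
Bogdanov-Takens system~\eqref{sisbt}, and let $m=\sqrt n$. Then:
\begin{enumerate}[(i)]
\item For every $n>0$ there is $\vartheta\in(-4,8)$ such that
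\[
b^*(n)=m-1+\frac4{e^2\sqrt\pi}\,(m+\vartheta)^{3/2}
\Big(\frac2e\Big)^{2m}.
\]
\item The rational numbers $a_k$ in \eqref{serie} satisfy
$\limsup_{k\to\infty}|a_k|_{23}^{1/k}=\infty$, where $|\cdot|_{23}$ is
the $23$-adic absolute value.
\item There is no nonzero complex polynomial $\mathcal P$, in any
number of variables, such that
$\mathcal P\big(n,b^*(n),(b^*)'(n),\dots,(b^*)^{(r)}(n)\big)=0$ on some
open interval.
\end{enumerate}
\end{theorem}

Item (i) determines $b^*-m+1$ with relative error $O(1/m)$. Both of its
bounds improve \eqref{ggpt} for $m\ge6$. For small $m$ the earlier
estimates remain better, and we have not optimized the constants $-4$
and $8$.

The functions that satisfy algebraic differential equations are closed
under algebraic operations, composition, inversion and integration, see
\cite{Ru}. Hence item (iii) excludes every formula for $b^*$ built in
this way from elementary, elliptic or Painlev\'e functions, or from
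hypergeometric functions with fixed parameters. It says nothing about
formulas involving Euler's Gamma function. We deduce (iii) from (ii)
and a theorem of Sibuya and Sperber \cite{SS}. We do not know whether
(iii) holds for system~\eqref{sis1}.

No computer is needed to follow the proofs. The longest calculation
consists of seventeen steps of a recurrence modulo $23$.

\section{A common form for both families}\label{s2}

Fix $n>0$ and $b=b^*(n)$. We write both systems as
\begin{equation}\label{comun}
\dot u=u\big(h(u)-Y\big),\quad \dot Y=(u-1)g(Y),\qquad
h(u)=\frac{(1-u)(u-\delta)}u,
\end{equation}
with $0<\delta<1$.

For system~\eqref{sis1} put $u=1-y$ and $Y=x/n$, and multiply the time
by $-n$. This gives \eqref{comun} with
\[
\delta=1-b/n,\qquad g\equiv\eps:=n^{-2}.
\]
We recall from \cite[Sec.~2]{GGT} that $0<b^*(n)<n$, and that the
connection lies in $y<1$ and joins two semi-hyperbolic points at
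infinity. It reaches them along center manifolds, on which
$x=ny+(1+n^2-nb)/n+O(1/y)$ and $y=1+O(1/x)$, respectively. So it starts
with $u\to u_1:=\infty$ and $Y-h(u)\to\eps$. It ends with
$u\to u_0:=0$ and $Y\to Y_0:=-\infty$.

For system~\eqref{sisbt} put $s=2m$ and $c=b+m$. At a maximum of $x$ on
the loop we have $y=0$ and $\dot y=x^2-m^2\le0$. Hence $X=m-x$ is
positive on the loop, except at the saddle. With $v=\dot X/X$ we get
\begin{equation}\label{vX}
\dot v=q(v)-(1+v)X,\qquad \dot X=vX,
\end{equation}
where $q(v)=2m+cv-v^2=(\lambda-v)(v+\mu)$ and $\lambda>0>-\mu$ are the
eigenvalues of the saddle. In the variables $u=1+v$ and $Y=X-s$ this is
\eqref{comun} with
\[
\delta=b-m+1=(1+\lambda)(1-\mu),\qquad g(Y)=s+Y,\qquad h+s=q/u .
\]
By \eqref{perko}, $0<\delta<1$, and so $\mu<1$. The loop becomes a
connection from the hyperbolic saddle $(\lambda,0)$ of \eqref{vX} to
the hyperbolic saddle $(-\mu,0)$. Their eigenvectors show that near
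both ends it is an analytic graph over $v$, and that the function
\begin{equation}\label{phim}
\phi_m=\frac{(1+v)X}{q}-1\quad\mbox{satisfies}\quad
\phi_m(\lambda)=\frac\lambda{\lambda+\mu},\quad
\phi_m(-\mu)=\frac\mu{\lambda+\mu}.
\end{equation}
In particular the connection starts in $\{Y>h(u)\}$. Here we put
$u_1=1+\lambda$, $u_0=1-\mu$ and $Y_0=-s$. Since $\dot u<0$ when
$0<u\le u_0$ and $Y>Y_0$, the connection stays in $u>u_0$.

\begin{lemma}\label{grafo}
In both cases the connection is a graph $Y=Y(u)$ over $(u_0,u_1)$. It
satisfies $Y>h$ and
\begin{equation}\label{eqY}
(Y-h)\,dY=(1/u-1)\,g(Y)\,du .
\end{equation}
\end{lemma}

\begin{proof}
The orbit starts in $\{Y>h\}$, where $\dot u<0$. Suppose that it meets
$Y=h(u)$ for the first time at $u=\bar u$. There the derivative of
$Y-h$ is $(\bar u-1)g\le0$. Since $(1,0)$ is a critical point,
$\bar u<1$. The orbit then enters the part of $\{u>\bar u,\,Y>Y_0\}$
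that lies under the arc already described. It cannot leave this region,
because $\dot u>0$ on $\{u=\bar u,\,Y<h(\bar u)\}$. This contradicts
$u\to u_0<\bar u$.
\end{proof}

Thus $Y(u)$ increases up to $M:=Y(1)>0$ and then decreases. We first
use the branch $u\le1$ to express $\delta$ in terms of $M$. Let
$\varpi$ be the probability density on $(Y_0,\infty)$ such that
$(g\varpi)'=(1-Y)\varpi$. In the two cases it is, respectively,
\[
\varpi=\frac{e^{-(Y-1)^2/(2\eps)}}{\sqrt{2\pi\eps}}
\qquad\mbox{and}\qquad
\varpi=\frac{(s+Y)^se^{-s-Y}}{\Gamma(s+1)}.
\]
Put $E=g(M)\varpi(M)/e$, and let $L$ be the mean of $Y$ on $[0,M]$ with
respect to the measure $dY/g(Y)$.

\begin{lemma}\label{izq}
If $L>1$, then
\[
\delta e^{-\delta}\Big(1-\frac{eE}{M-1}\Big)\le E\le
\delta\exp\Big(\frac1{2(L-1)}\Big).
\]
\end{lemma}

\begin{proof}
On the branch $u\le1$ take $Y\in(Y_0,M]$ as independent variable, and
set $\Psi=ue^{-u}g\varpi$. Then $\Psi\to0$ at $Y_0$, $\Psi(M)=E$ and,
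by \eqref{eqY},
\[
\Psi'=e^{-u}\big(\delta+u(u-\delta)\big)\varpi .
\]
The factor of $\varpi$ has $u$-derivative $e^{-u}(u-\delta)(2-u)$, so
its minimum on $[0,1]$ is $\delta e^{-\delta}$. Moreover
\[
\int_M^\infty\varpi\,dY\le\int_M^\infty\frac{Y-1}{M-1}\,\varpi\,dY
=\frac{eE}{M-1}.
\]
This gives the first inequality.

We also have $\Psi'\le\delta\varpi+\Psi\max(u-\delta,0)/g$. Hence
$E\le\delta e^J$, where
\[
J=\int_{Y(\delta)}^M(u-\delta)\frac{dY}g=\int_\delta^1I(u)\,du,
\qquad I(u)=\int_{Y(u)}^M\frac{dY}g .
\]
On $[\delta,1]$ we have $0\le h\le1$, and so $Y(u)>0$. Therefore, by
\eqref{eqY},
\[
(L-1)I(u)\le\int_{Y(u)}^M(Y-1)\frac{dY}g\le
\int_{Y(u)}^M(Y-h)\frac{dY}g=u-1-\log u .
\]
The last function has integral $1/2$ over $(0,1)$.
\end{proof}

The branch $u\ge1$ will determine $M$. On it we use the increasing
variable $t=1-h(u)=u-\delta+\delta/u\ge1$, and \eqref{eqY} becomes
\begin{equation}\label{der}
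\frac{dY}{dt}=-(1-k)\frac{g(Y)}{Y-h},\qquad
k=\frac{u-\delta}{u^2-\delta},\qquad
\frac1t-\frac{2\delta}{t^2}\le k\le\frac1t .
\end{equation}
The bounds for $k$ follow from $t\le u\le1/k\le u+\delta\le t+2\delta$.

\section{The first family of quadratic systems}

Let $r=Y-h$. It is positive, and it tends to $\eps$ as $u\to\infty$.

\subsection{Proof of Theorem~\ref{main1}.(i)}
The second inequality follows from the bound $b^*(n)>n/(4n^2+1)$ of
\cite[Prop.~2.3]{GGT}. To prove the first, suppose that
$b^*(n)\ge1/(4n)$, that is, $1-\delta\ge\eps/4$. Put
$\bar r=\eps u/(u+\delta)$ and $d=r-\bar r$. By \eqref{eqY},
\[
\frac{d}{du}\,d=\frac{\eps(u-1)}{ur\bar r}\,d+
\Big(\frac{1-\delta}u-\frac{\eps\delta}{(u+\delta)^2}\Big),
\]
and the last term is positive for $u\ne\delta$. If $d(1)\ge0$, then $d$
increases on $(1,\infty)$, which contradicts $d\to0$. If $d(1)<0$, then
$d\le d(1)$ on $(0,1)$, which contradicts $d>-\bar r\to0$ as $u\to0$.
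\qed

\subsection{Proof of Theorem~\ref{main1}.(ii)}
On $u\ge1$ put $z=\eps-r$ and
\[
G=\frac{\eps^2-r^2}{2\eps}=z-\frac{z^2}{2\eps}.
\]
By \eqref{der}, $dG/dt=z/\eps-k$. If $G\le0$ at some point, then $G$
decreases from there on. This is impossible, since $G\to0$. So
$0<z<2G$, and
\[
G(t)=\int_t^\infty e^{(t-t')/\eps}\Big(k-\frac{z^2}{2\eps^2}\Big)dt'
\le\Lambda(t/\eps),\qquad
\Lambda(\xi):=\int_0^\infty\frac{e^{-\xi'}\,d\xi'}{\xi+\xi'} .
\]
The function $\Lambda$ is square integrable on $(0,\infty)$, and
$\Lambda(\xi)=-\log\xi-\gamma+O(\xi|\log\xi|)$ at $0$. Inserting
$z<2\Lambda(t'/\eps)$ and \eqref{der} in the integral, we get, as
$\eps\to\infty$,
\[
G(1)=\log\eps-\gamma+O\Big(\delta+\frac{\log\eps}\eps\Big),\qquad
M=r(1)=\eps-O(\log\eps).
\]
Consequently
\begin{align*}
E&=\sqrt{\frac\eps{2\pi}}\exp\Big(-\frac\eps2+G(1)
-\frac{z(1)+1/2}\eps\Big)\\
&=\frac{e^{-\gamma}}{\sqrt{2\pi}}\,\eps^{3/2}e^{-\eps/2}
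\exp O\Big(\delta+\frac{\log\eps}\eps\Big).
\end{align*}
Since $\delta<1$, the number $E$ is exponentially small.
Lemma~\ref{izq}, with $L=M/2$, shows first that $\delta=O(E)$ and then
that $\delta=E(1+O(1/\eps))$. As $b^*=n-n\delta$, the result follows.
\qed

\section{The Bogdanov-Takens system}

\subsection{Proof of Theorem~\ref{mainbt}.(i)}\label{s41}
Put $D=\sqrt{2/\pi}\,e^{-2}s^{3/2}(2/e)^s$. We have to prove that
\begin{equation}\label{meta}
\delta<D(1+16/s)^{3/2}\ \mbox{ for } s>0,\qquad
\delta>D(1-8/s)^{3/2}\ \mbox{ for } s>8 .
\end{equation}
The first bound is a decreasing function of $s$, and it exceeds $1$ at
$s=8$. So we can assume that $s\ge8$. We will use that $sD<1.7$, as one
checks at the maximum $s=5/(2-2\log2)$.

On the branch $u\ge1$ we have $1\le t\le s+1$. Put
\[
w=h+s=s+1-t,\qquad X=2we^{-z},\qquad G=2-2e^{-z}-z .
\]
Since $X>w$, we have $z<\log2$. Equation \eqref{der} becomes
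\[
w\frac{dG}{dt}=w(2e^{-z}-1)\frac{dz}{dt}=G+z-k .
\]
By \eqref{phim}, $z>0$ at $t=s+1$. Since $dz/dt<0$ wherever $z=0$, it
follows that $z>0$ on the whole branch. Thus $0\le z-G\le z^2$, and
\begin{equation}\label{intG}
w^2G(t)=\int_t^{s+1}(s+1-t')\big(k-(z-G)\big)\,dt' .
\end{equation}
From $k\le1/t'$ we get
\[
G(t)\le\bar G(t):=\int_0^1\frac{(1-\xi)\,d\xi}{(1-\xi)t+\xi(s+1)}
\le\bar G(1)=\frac{(s+1)\log(s+1)-s}{s^2}=:G_s .
\]
The integral shows that $G_s\le G_8<0.19$ and, by the Cauchy--Schwarz
inequality, that $G_s^2\le1/(3s)$. Now $G$ increases with $z$ on
$(0,\log2)$ and exceeds $0.21$ at $z=\log(4/3)$. Hence
$z<\log(4/3)<0.288$. This implies that $M>s/2$ and, because
$G\ge z(1-z)$, that $z-G\le2G^2$.

The change $\xi=t/(s+1)$ and an integration by parts give
\[
\int_1^{s+1}w\,\bar G^2\,dt\le
\int_0^1\frac{(\xi-1-\log\xi)^2}{(1-\xi)^3}\,d\xi
=\frac{\pi^2}6-\frac12<1.145 .
\]
So \eqref{der} and \eqref{intG} yield
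\[
G_s-2\delta/s-2.29/s^2\le G(1)\le G_s .
\]
Moreover $(s-1)G_s=(1-s^{-2})\log(s+1)-1+1/s$ lies between $\log s-1$
and $\log s-1+2/s$. Since $sG-z=(s-1)G-(z-G)$, at $t=1$ we have
\[
\log s-1-2\delta-3/s\le sG-z\le\log s-1+2/s .
\]
At that point $X=2se^{-z}=s(2-G-z)$, and therefore
\[
E=\frac{X^{s+1}e^{-X-1}}{\Gamma(s+1)}
=\frac{(2s)^{s+1}e^{-2s-1}}{\Gamma(s+1)}\,e^{sG-z}.
\]
Stirling's formula, whose error factor lies between $1$ and
$e^{1/(12s)}$, gives
\begin{equation}\label{cotaE}
De^{-2\delta-3.1/s}\le E\le De^{2/s}.
\end{equation}

We now apply Lemma~\ref{izq}. Since $M>s/2$,
\[
L=\frac M{\log(1+M/s)}-s>0.233\,s,\qquad \frac1{2(L-1)}<\frac{4.7}s .
\]
Hence $\delta\ge De^{-2\delta-7.8/s}$. If $\delta\le D$, then
$2\delta<3.4/s$. So in every case $\delta>De^{-12/s}$, and this proves
the second inequality of \eqref{meta}.

By \eqref{cotaE}, $E<2.2/s$. As $M-1>3$, we get $eE/(M-1)<2/s\le1/4$.
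The lemma gives first $\delta\le4eE/3<8/s$, and then
\[
\delta\le\frac{e^\delta E}{1-2/s}\le De^{(8+2+2.4)/s}=De^{12.4/s}.
\]
By concavity, $\frac32\log(1+16/s)\ge(12\log3)/s>13/s$ for $s\ge8$.
This proves the first inequality of \eqref{meta}. \qed

\subsection{All the terms of $b^*(n)$}
From now on we keep only the notation of \eqref{vX} and \eqref{phim};
the other letters are reused. By Lemma~\ref{grafo}, the function
$\phi_m$ is analytic and positive on $[-\mu,\lambda]$. By \eqref{vX},
it solves
\begin{equation}\label{E}
q\,\phi'=(1+\phi)\Big(\frac q{1+v}-q'-\frac v\phi\Big),\qquad
q=2m+cv-v^2,
\end{equation}
with $c=c^*(m):=b^*+m$. Primes denote derivatives with respect to $v$.

A procedure giving all the $a_k$ is already available in \cite{ACQR}.
We need the following version of it.

\begin{proposition}\label{formal}
Equation \eqref{E} has a unique formal solution $c(m)\in m\Q[[m]]$,
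$\phi=\sum\phi_{jk}v^jm^k\in\Q[[v,m]]$ with $\phi_{00}=1/2$. The series
$c(m)$ is the Taylor series of $c^*(m)$.
\end{proposition}

\begin{proof}
Give weight $1$ to $v$ and weight $2$ to $m$. Let $\phi^{(d)}$ and
$c^{(d)}$ be the parts of weight $d$. For $d\ge1$, the part of weight
$d+1$ of \eqref{E} expresses
\[
(v^2-2m)(\phi^{(d)})'+6v\phi^{(d)}-\tfrac32c^{(d+1)}
\]
in terms of parts of lower weight. The operator acting on $\phi^{(d)}$
sends $v^jm^k$ to $(j+6)v^{j+1}m^k-2jv^{j-1}m^{k+1}$. So the
coefficients of $\phi^{(d)}$ are determined one after another, in
decreasing order of $j$. When $d$ is odd there is one more equation,
and it determines $c^{(d+1)}$.

Let $\Phi$ and $\hat c$ be the truncations of $\phi$ and $c$ at weight
$2K$. Let $\mathcal R(v)$ be the left side minus the right side of
\eqref{E}, evaluated at $\phi=\Phi$ and $c=c^*(m)$. By \eqref{perko},
$\lambda$ and $\mu$ are $O(\sqrt m)$. Since \eqref{E} is affine in $c$,
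we have, uniformly on $[-\mu,\lambda]$,
\[
\mathcal R=\big(\tfrac32+o(1)\big)(c^*-\hat c)+O(m^{K+1})
\qquad\mbox{as } m\to0 .
\]
Suppose that $\mathcal R>0$ on $[-\mu,\lambda]$. Evaluating at the ends
and using \eqref{phim}, we see that $\Phi-\phi_m$ is positive at $-\mu$
and negative at $\lambda$. But its derivative at any zero is
$\mathcal R/q>0$, a contradiction. The case $\mathcal R<0$ is excluded
in the same way. So $\mathcal R$ has a zero, and
$c^*-\hat c=O(m^{K+1})$.
\end{proof}

The first terms are
\begin{equation}\label{primeros}
c=\frac{12}7m+\cdots,\qquad
\phi=\frac12+\frac3{14}v-\frac{45}{392}v^2+\frac9{196}m+\cdots .
\end{equation}

We prove Theorem~\ref{mainbt}.(ii) by contradiction. Let $p=23$, and
let $|\cdot|$ be the $p$-adic absolute value. Until the end of
Subsection~\ref{s45} we assume:
\begin{equation}\tag{H}\label{H}
\mbox{$c(m)$ has positive $p$-adic radius of convergence.}
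\end{equation}

The plan is as follows. The divisors $j+6$ met above are $p$-adically
very small when $j+6$ is a high power of $p$. For $m\ne0$ they are
shifted by a multiple of $m$. Hence certain coefficients of the
solution are strictly larger at $m=0$ than on a small circle around
$m=0$. Hypothesis \eqref{H} will allow us to apply the maximum
principle to them.

\subsection{A bound for the formal solution}
The first step transfers \eqref{H} from $c$ to $\phi$. We expand $\phi$
at each of the two saddles and use that the small divisors of the two
expansions have no common zeros.

\begin{lemma}\label{transfer}
Under \eqref{H}, for all large $N$ we have $|\phi_{jk}|\le N^{N/6}$
whenever $j+2k=N$.
\end{lemma}

\begin{proof}
Write $2m=\ell^2$. The series
\[
\frac\lambda\ell=\sqrt{1+\frac{c^2}{4\ell^2}}+\frac c{2\ell},\qquad
\frac\mu\ell=\sqrt{1+\frac{c^2}{4\ell^2}}-\frac c{2\ell},\qquad
\tau=\frac\mu\lambda
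\]
belong to $1+\ell\Q[[\ell]]$, and $\tau(-\ell)=1/\tau(\ell)$. By
\eqref{H} they converge $p$-adically near $0$. So there is $h_0\ge0$
such that, for every integer $h\ge1$, they belong to $1+p^h\cO$, where
$\cO=\Z_p[[\ell/p^{h_0+h}]]$. We choose $h$ with
$\log^2N\le p^h<p\log^2N$.

Let $f=\sum f_iz^i=\phi(\lambda(1-z),m)$. Then
$f_i\in\ell^i\Q[[\ell]]$, and \eqref{E} becomes
\[
-z(1+\tau-z)\frac{df}{dz}=(1+f)\Big(\frac{\lambda z(1+\tau-z)}
{1+\lambda-\lambda z}+1+\tau-2z-\frac{1-z}f\Big).
\]
Hence $f_0=1/(1+\tau)$, which is a unit of $\cO$. For $i\ge1$,
$(i+2+\tau)f_i$ is an $\cO$-linear combination of products
$f_{i_1}\cdots f_{i_r}$ with $1\le i_1,\dots,i_r<i$ and
$i_1+\cdots+i_r\le i$. By induction,
$f_i\prod_{l=1}^i(l+2+\tau)^{\lfloor i/l\rfloor}\in\cO$. Put
\[
\Pi(\tau)=\prod_{l=1}^N(l+2+\tau)^{\lfloor N/l\rfloor},\qquad
\mathcal M=\cO[\xi]+\ell^{N+1}\Q_p[\xi][[\ell]],
\]
and $\tilde\phi(\xi,\ell)=\phi(\ell\xi,\ell^2/2)$. Substituting
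$z=1-(\ell/\lambda)\xi$, we see that $\Pi(\tau)\tilde\phi$ belongs to
the $\cO$-module $\mathcal M$. Both $\tilde\phi$ and $\mathcal M$ are
invariant under $(\xi,\ell)\mapsto(-\xi,-\ell)$. So
$\Pi(1/\tau)\tilde\phi\in\mathcal M$ as well.

If $p^h\nmid l+3$, then $l+2+\tau^{\pm1}$ is $l+3$ times a unit of
$\cO$. Let $Q^\pm$ be the product of the remaining factors of
$\Pi(\tau^{\pm1})$, and let $d$ be their number. Then
$p^aQ^\pm\tilde\phi\in\mathcal M$ for an integer $a\ge0$, where
\begin{gather*}
a\le N\sum_{l\le N}\frac{\ord_p(l+3)}l\le\frac{N\log N}{p-1}+O(N),\\
d\le N\sum_{i\le N}\frac1{ip^h-3}=O\Big(\frac N{\log N}\Big).
\end{gather*}
For $1\le l,l'\le N$, the expression
\[
(l'+2)(l+2+\tau)-\tau(l'+2+1/\tau)=(l+2)(l'+2)-1
\]
is a positive integer less than $(N+2)^2$. Put
$e_0=\lfloor2\log_p(N+2)\rfloor$. Then $p^{e_0}$ lies in the ideal of
$\cO$ generated by any factor of $Q^+$ and any factor of $Q^-$. By
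induction on the total number of factors, $p^{2de_0}\in(Q^+,Q^-)$.
Therefore $p^{a+2de_0}\tilde\phi\in\mathcal M$.

The coefficient of $\ell^N$ in $\tilde\phi$ is
$\sum_{j+2k=N}2^{-k}\phi_{jk}\xi^j$. Hence
\begin{align*}
\log|\phi_{jk}|&\le\big(a+2de_0+(h_0+h)N\big)\log p\\
&\le\frac{\log p}{p-1}N\log N+O(N\log\log N).
\end{align*}
Since $(\log23)/22<1/6$, the lemma follows.
\end{proof}

\subsection{A normal form}
By \eqref{H} there is a power $\alpha$ of $p$ such that
$c(\alpha\eta)\in\Z_p[[\eta]]$. Put $m=\alpha\eta$ and $\eta=tv^2$. The
derivation $v\,d/dv$ at constant $m$ becomes
$\theta=v\partial_v-2t\partial_t$. The series
$U=-q/v^2=1-c/v-2m/v^2$ is a unit of $\Z_p[[v,t]]$, and \eqref{E} reads
\begin{equation}\label{R}
\theta\phi=R:=(1+\phi)\Big(\frac v{1+v}-2-\frac{\theta U}U
+\frac1{U\phi}\Big).
\end{equation}
Here $R\in\Z_p[[v,t,\phi-\frac12]]$, and its linear part is
$\frac32v-6(\phi-\frac12)$.

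We apply the Poincar\'e--Dulac procedure, dividing only by $p$-adic
units. It removes a monomial $v^it^k\zeta^j$ whenever $p$ does not
divide $i-2k-6(j-1)$. We obtain a change of variable
\[
\phi=\Theta(v,t,\zeta)=\tfrac12+\tfrac3{14}v+\zeta+\cdots
\in\Z_p[[v,t,\zeta]],
\]
where the omitted terms have degree at least two, that transforms
\eqref{R} into
\begin{equation}\label{FN}
(\theta+6-\nu tv^2)\zeta=\mathcal N(\zeta):=\sum A_{ikj}v^it^k\zeta^j,
\qquad \nu,\,A_{ikj}\in\Z_p .
\end{equation}
The sum runs over the triples $(i,k,j)\ne(0,0,1),(2,1,1)$ of
nonnegative integers such that $i-2k-6(j-1)=pl$ for some $l\in\Z$. All
of them satisfy
\begin{equation}\label{peso}
i+2k+j\ge6 .
\end{equation}
Indeed, if $i+2k+j\le5$, then $i-2k-6(j-1)$ is either $-24$ or a number
in $[-19,11]$, and it vanishes only for the two excluded triples.

With $T=v^p$ and $w=v^6\zeta$, equation \eqref{FN} becomes
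\begin{equation}\label{FNw}
(\theta-\nu\eta)w=\sum A_{ikj}T^l\eta^kw^j,\qquad
\mbox{where}\quad 2k+6(j-1)\ge-23\,l .
\end{equation}
Let $\sigma=A_{17,0,0}$ and $\kappa=A_{6,0,2}$ be the coefficients of
$T$ and $w^2$. Let $\zeta^*\in\Q_p[[v,t]]$ be the solution of
\eqref{FN} that corresponds to the series $\phi$ of
Proposition~\ref{formal}. It has no terms of degree less than two.

\begin{lemma}\label{coef}
We have $\nu=-72\alpha/49\ne0$, and $\sigma$ and $\kappa$ are units of
$\Z_p$.
\end{lemma}

\begin{proof}
Linearize \eqref{R} and \eqref{FN} along $\phi$ and $\zeta^*$. This
gives
\begin{align*}
-6+\nu tv^2+\mathcal N_\zeta(\zeta^*)
&=R_\phi-\theta\log\Theta_\zeta\\
&=\frac v{1+v}-2-\frac1{U\phi^2}-\theta\log(U\Theta_\zeta).
\end{align*}
The monomial $tv^2$ never occurs in the image of $\theta$. By
\eqref{peso}, it does not occur in $\mathcal N_\zeta(\zeta^*)$ either.
So $-\nu/\alpha$ is the coefficient of $mv^0$ in $1/(U\phi^2)$. By
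\eqref{primeros},
\[
\frac1U=1+\frac{12m}{7v}+\frac{2m}{v^2}+O(m^2),\qquad
\frac1{\phi^2}=4-\frac{24}7v+\frac{198}{49}v^2-\frac{36}{49}m+\cdots,
\]
and that coefficient is $(-36-288+396)/49=72/49$.

For the rest of the proof set $t=0$. Let
$\psi=2\phi(v,0)=1+\sum_{i\ge1}\psi_iv^i$. By \eqref{E},
\[
v(1+v)(\psi^2)'=-2(2+v)\psi^2-4\psi+8(1+v).
\]
Put $C_i=\sum_{j=1}^{i-1}\psi_j\psi_{i-j}$. Then $\psi_1=3/7$ and, for
$i\ge2$,
\[
2(i+6)\psi_i=-(i+1)(2\psi_{i-1}+C_{i-1})-(i+4)C_i .
\]
Hence $\psi_1,\dots,\psi_{16}\in\Z_p$. Modulo $23$ we find
\[
\begin{array}{c|rrrrrrrrr}
i&1&2&3&4&5&6&7&8&9\\\hline
C_i&0&3&5&1&-8&-1&-5&-2&8\\
\psi_i&7&2&8&7&-5&-2&1&1&-5\\[2mm]
i&10&11&12&13&14&15&16&17&\\\hline
C_i&-7&2&8&0&-7&7&11&-7&\\
\psi_i&-2&3&-9&-6&-5&-6&10&&
\end{array}
\]
and finally $46\,\psi_{17}\equiv3$. On the other hand, \eqref{FN} gives
$\zeta^*(v,0)=\sigma v^{17}/23+O(v^{18})$. Since $\Theta$ has
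coefficients in $\Z_p$, we get $\psi_{17}/2-\sigma/23\in\Z_p$. So
$4\sigma\equiv3\pmod{23}$.

To compute $\kappa$ we work modulo $v^7$ and $\zeta^3$. Then \eqref{FN}
is $\theta\zeta=-6\zeta+\kappa v^6\zeta^2$, and
$\Theta=\psi/2+\Theta_1(v)\zeta+\Theta_2(v)\zeta^2$ with
$\Theta_1(0)=1$. The coefficients of $\zeta$ and $\zeta^2$ in \eqref{R}
give
\[
\frac{\theta\Theta_1}{\Theta_1}=\frac v{1+v}+4-\frac4{\psi^2},\qquad
(\theta-6)\frac{\Theta_2}{\Theta_1}+\kappa v^6=\frac{8\Theta_1}{\psi^3}.
\]
So $\kappa$ is the coefficient of $v^6$ in $8\Theta_1/\psi^3$. Modulo
$23$ and $v^7$, the table gives
\begin{align*}
\theta\Theta_1/\Theta_1&\equiv11v+2v^2-4v^3-10v^4-8v^5-6v^6,\\
\Theta_1&\equiv1+11v+4v^2-10v^3+7v^4+3v^5-4v^6,\\
\psi^3&\equiv1-2v-8v^2-9v^3-4v^4+2v^5-2v^6,\\
\Theta_1/\psi^3&\equiv1-10v-8v^2-5v^3+8v^4+3v^5+11v^6 .
\end{align*}
Therefore $\kappa\equiv88\not\equiv0\pmod{23}$.
\end{proof}

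\subsection{Proof of Theorem~\ref{mainbt}.(ii)}\label{s45}
Let $F$ be a nondecreasing function on $\Z$ with $F(0)=0$ and
$F(i)+F(j)\le F(i+j)$. Let $\cA$, $\cB$ and $\cC$ be the sets of series
$\sum f_iT^i$ that satisfy, for all $i$,
\[
|f_i|\le p^{2F(i)},\qquad |f_i|\le p^{F(i)+F(i-1)}\qquad\mbox{and}
\qquad|f_i|\le p^{2F(i-1)},
\]
respectively. The ambient ring of series will be specified each time.
By the ultrametric inequality, the three sets are additive groups,
$\cA$ is a ring containing $T$ and $\Z_p$, and
\begin{equation}\label{ABC}
\cC=T\cA\subset\cB\subset\cA,\qquad \cB\cdot\cB\subset\cC .
\end{equation}

Let $r$ be a large integer, and put $P=p^r$ and
$W=p^{2(P-1+\ord_p((P-1)!))}$. We first consider $\eta=0$.

\begin{lemma}\label{abajo}
The coefficient of $v^{pP-6}$ in $\zeta^*(v,0)$ has absolute value
$p^{r+1}W$.
\end{lemma}

\begin{proof}
The series $w=v^6\zeta^*(v,0)=O(T)$ solves \eqref{FNw} with $\eta=0$.
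In the terms of the right side, $l\ge1$ if $j\le1$, and $j\ge2|l|+3$ if
$l<0$. So the equation determines the coefficients of $w$ recursively,
and $w=\sum_{i\ge1}w_iT^i$.

We work in $\Q_p[[T]]$, with $F(i)=i+\ord_p(i!)$ for $i\ge0$ and
$F(i)=-\infty$ for $i<0$. Then $T\in p\cA$, $\cB\subset p\cA$, and
$\theta=pT\,d/dT$ maps $\cB$ bijectively onto $\cC$.

Suppose that $w\in\cB$. By \eqref{ABC}, the terms $\sigma T$ and
$\kappa w^2$ belong to $\cC$. All the other terms belong to $p\cC$.
This is clear for $l\ge1$, and for $l=0$ and $j\ge3$. For $l<0$ we
write
\[
T^lw^j=w^2\,(w^2/T)^{|l|}\,w^{j-2|l|-2}.
\]
Applying this to the successive truncations of $w$, we conclude that
indeed $w\in\cB$, and that
\[
\theta w-\sigma T-\kappa w^2\in p\,\cC .
\]

Write $w_i=\omega_i/(p^{2i-1}i!\,(i-1)!)$. Then $\omega_i\in\Z_p$ and,
modulo $p$,
\[
\omega_1\equiv\sigma,\qquad
\omega_i\equiv\kappa\sum_{j=1}^{i-1}\binom{i-1}j\binom{i-1}{j-1}
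\omega_j\omega_{i-j}\quad(i\ge2).
\]
Hence $\omega_i\equiv\sigma^i\kappa^{i-1}\Omega_i$, where the integers
$\Omega_i$ satisfy this recurrence exactly, with $\sigma=\kappa=1$.
These integers were studied by Carlitz \cite{Ca}, and the congruence
that we need is easy to derive. The series
$V=\sum\Omega_ix^i/(i!\,(i-1)!)$ solves $x\,dV/dx=x+V^2$. So
$VJ=-x\,dJ/dx$, where $J=\sum(-x)^i/i!^2$. The coefficient of $x^P$ in
this identity gives
\[
\sum_{j=1}^P(-1)^{j-1}\binom Pj\binom{P-1}{j-1}\Omega_j=1 .
\]
Since $p$ divides $\binom Pj$ for $0<j<P$, we get $\Omega_P\equiv1$. By
Lemma~\ref{coef}, $\omega_P$ is a unit, and so $|w_P|=p^{r+1}W$.
\end{proof}

Now let $\eta\in\C_p$ be any point of the circle
\begin{equation}\label{circulo}
|\nu\eta|=p^{-r-1/2}.
\end{equation}
Put $\rho=|\eta|^{1/4}$, and take $r$ so large that $\rho<|\nu|$. Let
$\mathcal L$ be the Banach algebra of Laurent series $f=\sum f_iv^i$
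over $\C_p$ with $|f_i|\rho^i\to0$ as $i\to\pm\infty$, and with norm
$\|f\|=\max|f_i|\rho^i$. We substitute $t=\eta/v^2$, so that
$\|t\|=\rho^2$.

For every integer $i$ we have $|i-\nu\eta|=\max(|i|,|\nu\eta|)$. So
$\theta+6-\nu\eta$ has an inverse on $\mathcal L$, of norm
$1/(|\nu|\rho^4)$. By \eqref{peso}, on the ball $\|\zeta\|\le\rho$ the
map $\mathcal N$ is bounded by $\rho^6$ and has Lipschitz constant at
most $\rho^5$. Therefore
\[
\mathcal T=(\theta+6-\nu\eta)^{-1}\mathcal N
\]
is a contraction of this ball. Let $\zeta_\eta$ be its fixed point.

\begin{lemma}\label{arriba}
The coefficient of $v^{pP-6}$ in $\zeta_\eta$ has absolute value at
most $p^{r+1/2}W$.
\end{lemma}

\begin{proof}
We work with the elements of $\mathcal L$ that are series in $T$, and
with
\[
F(i)=\sum_{j=0}^{r-1}\Big\lfloor\frac i{p^j}\Big\rfloor
+\frac12\Big\lfloor\frac i{p^r}\Big\rfloor .
\]
The sets $\cA$, $\cB$ and $\cC$ are closed in $\mathcal L$. We have
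$|pi-\nu\eta|=p^{F(i-1)-F(i)}$ for all $i\in\Z$. So $\theta-\nu\eta$
maps $\cB$ bijectively onto $\cC$. Moreover $p^{F(-1)}=|\nu\eta|$ and
$|\eta|\le|\nu|^2$, so
\[
\eta^3\in\cC,\qquad \eta^2\cB\subset\cC .
\]

Let $w\in\cB$. We claim that every term $T^l\eta^kw^j$ of \eqref{FNw}
belongs to $\cC$. For $l\ge1$ this is clear. For $l=0$, the term is a
multiple in $\cA$ of $w^2$, $\eta^2w$ or $\eta^3$. For $l<0$, since
$w^2/T$ and $\eta^3/T$ belong to $\cA$, it suffices to have
$\lfloor j/2\rfloor+\lfloor k/3\rfloor\ge|l|+1$. If this failed, we
would have $3j+k\le6|l|+5$. But \eqref{FNw} gives
$3j+k\ge3+23|l|/2$. This proves the claim.

Hence all the iterates $v^6\mathcal T^i(0)$ belong to $\cB$, and so
does their limit $v^6\zeta_\eta$. Its coefficient of $T^P$ is thus
bounded by $p^{F(P)+F(P-1)}$, which equals $p^{r+1/2}W$ by Legendre's
formula.
\end{proof}

It remains to compare $\zeta^*$ with $\zeta_\eta$. Give weight $1$ to
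$v$ and weight $2$ to $t$. The coefficient $\phi_{jk}$ appears in
$\phi(v,\alpha tv^2)$ in a term of weight $j+4k\ge j+2k$. So, by
Lemma~\ref{transfer}, there is a constant $C\ge1$ such that the
coefficients of weight $d\ge1$ of this series are bounded by
$(Cd^{1/6})^d$. Such a bound is preserved by substitution in a series
with coefficients in $\Z_p$. Hence it also holds for $\zeta^*$.

Let $Z$ be the truncation of $\zeta^*$ at weight
$d_0=\lfloor\rho^{-5}\rfloor$. For large $r$ we have
$Cd_0^{1/6}\le\rho^{-6/7}$. Then, after the substitution $t=\eta/v^2$,
the terms of weight $d$ of $Z$ have norm at most $\rho^{d/7}$. Those of
weight less than $7$ have norm $O(\rho^2)$. So $\|Z\|\le\rho$ for large
$r$.

The series $(\theta+6-\nu tv^2)Z-\mathcal N(Z)$ has only terms of
weight $d>d_0$, and their coefficients are again bounded by
$\rho^{-6d/7}$. Its norm is therefore at most $\rho^{d_0/7}$. Since
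$\mathcal T$ is a contraction,
\[
\|Z-\zeta_\eta\|=\|Z-\mathcal T(Z)\|\le\rho^{d_0/7-5}.
\]

Let $S(\eta)$ be the coefficient of $v^{pP-6}$ in $Z(v,\eta/v^2)$. It
is a polynomial in $\eta$. Since $pP=O(\rho^{-4})$, we have $d_0>7pP$
for large $r$. Then $S(\eta)$ differs from the corresponding
coefficient of $\zeta_\eta$ by a number of absolute value at most $1$.
By Lemma~\ref{arriba},
\[
|S(\eta)|\le p^{r+1/2}W
\]
at every point of the circle \eqref{circulo}. The maximum principle in
$\C_p$ gives the same bound for $|S(0)|$. But $|S(0)|=p^{r+1}W$ by
Lemma~\ref{abajo}. This contradiction shows that \eqref{H} is false.
Since $c(m)=m+\sum a_km^k$, item (ii) is proved. \qed

\subsection{Proof of Theorem~\ref{mainbt}.(iii)}
We use the following result; see \cite{KR} for effective versions.

\begin{theorem}[\cite{SS}]\label{teoss}
Let $f=\sum f_kx^k\in\Q[[x]]$ satisfy
$\mathcal P(x,f,f',\dots,f^{(r)})=0$, where $\mathcal P$ is a nonzero
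polynomial with rational coefficients. Then $f$ has positive $p$-adic
radius of convergence for every prime $p$.
\end{theorem}

Suppose that $b^*(n)$ satisfies an algebraic differential equation on
some interval. The substitution $n=m^2$,
$d/dn=(2m)^{-1}d/dm$ turns it into a nontrivial algebraic differential
equation for $b^*$ as a function of $m$. This function is analytic on
$[0,\infty)$, so its Taylor series \eqref{serie} satisfies the same
equation.

Expand the coefficients of the equation in a basis of the $\Q$-vector
space that they span. Since the $a_k$ are rational, \eqref{serie}
satisfies each of the resulting equations over $\Q$, and one of them is
nontrivial. Theorem~\ref{teoss} then contradicts item (ii). \qed

\subsection{Relation with earlier results}
The congruence $46\,\psi_{17}\equiv3\pmod{23}$ agrees with the list in
\cite[Sec.~3.4]{GGT}, where $23$ first appears in the denominator of
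$a_9$. In that list the exponent of $23$ then grows by one at each
step. Theorem~\ref{mainbt}.(ii) shows that this pattern must break
down, since the exponent is not bounded by any linear function of $k$.

Perko \cite{Per} works with the system $\dot x=y$,
$\dot y=x(x-1)+\mu_1y+\mu_2xy$, whose homoclinic curve is
$\mu_1=h(\mu_2)$. He conjectured that $\mu_2h(\mu_2)+1=O(1/\mu_2)$ at
infinity, and this was proved in \cite{GGPT}. By
\cite[Cor.~3.5]{GGT}, $\mu_2h(\mu_2)=b^*-m$ with $m=\mu_2^2/2$. So
Theorem~\ref{mainbt} gives the following sharp form.

\begin{corollary}
Perko's function $h$ satisfies no algebraic differential equation. As
$|\mu_2|\to\infty$,
\[
\mu_2h(\mu_2)+1=\frac{\sqrt2}{e^2\sqrt\pi}\,|\mu_2|^3
\Big(\frac2e\Big)^{\mu_2^2}\big(1+O(\mu_2^{-2})\big).
\]
\end{corollary}

\begin{thebibliography}{11}

\bibitem{ACQR} A. Algaba, K.-W. Chung, B.-W. Qin and
A.\,J. Rodr\'{\i}guez-Luis, \emph{A nonlinear time transformation
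method to compute all the coefficients for the homoclinic bifurcation
in the quadratic Takens-Bogdanov normal form}. Nonlinear Dynam.
\textbf{97}, 979--990, (2019).

\bibitem{Ca} L. Carlitz, \emph{A sequence of integers related to the
Bessel functions}. Proc. Amer. Math. Soc. \textbf{14}, 1--9, (1963).

\bibitem{C} W.\,A. Coppel, \emph{A survey of quadratic systems}.
J. Differential Equations \textbf{2}, 293--304, (1966).

\bibitem{DF} F. Dumortier and P. Fiddelaers, \emph{Quadratic models for
generic local $3$-parameter bifurcations on the plane}. Trans. Amer.
Math. Soc. \textbf{326}, 101--126, (1991).

\bibitem{GGPT} A. Gasull, H. Giacomini, S. P\'erez-Gonz\'alez and
J. Torregrosa, \emph{A proof of Perko's conjectures for the
Bogdanov-Takens system}. J. Differential Equations \textbf{255},
2655--2671, (2013). arXiv:1303.2065.

\bibitem{GGT} A. Gasull, H. Giacomini and J. Torregrosa, \emph{Some
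results on homoclinic and heteroclinic connections in planar systems}.
Nonlinearity \textbf{23}, 2977--3001, (2010). Numbering as in
arXiv:0912.3490.

\bibitem{KR} C. Krattenthaler and T. Rivoal, \emph{Arithmetic
properties of the Taylor coefficients of differentially algebraic power
series}. Preprint.

\bibitem{Per} L.\,M. Perko, \emph{A global analysis of the
Bogdanov-Takens system}. SIAM J. Appl. Math. \textbf{52}, 1172--1192,
(1992).

\bibitem{Ro} I.\,G. Rozet, \emph{The closing of the separatrices of a
certain first order differential equation}. Differential Equations
\textbf{7}, 1517--1521, (1971).

\bibitem{Ru} L.\,A. Rubel, \emph{A survey of transcendentally
transcendental functions}. Amer. Math. Monthly \textbf{96}, 777--788,
(1989).

\bibitem{SS} Y. Sibuya and S. Sperber, \emph{Arithmetic properties of
power series solutions of algebraic differential equations}. Ann. of
Math. \textbf{113}, 111--157, (1981).

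\end{thebibliography}
\end{document}
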